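\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\sgn}{sgn}

\title{A Telescoping Sum for Boundary Slopes of 2-bridge Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hoste and Shanahan's theorem on the form of the boundary slopes of a 2-bridge link. A sign is attached to each vertex of the Floyd--Hatcher diagram, after which Lash's sum along a path telescopes. This expresses the coefficients in the theorem by three counts made on the path itself. The companion results, on surfaces of equal weights and on the values that occur, also receive short proofs.
\end{abstract}

\section{Introduction}

Hatcher and Thurston \cite{HT} classified the incompressible surfaces in 2-bridge knot complements and found their boundary slopes. Floyd and Hatcher \cite{FH} extended the classification to links, where a surface is described by a path $\gamma$ in a planar diagram $D_t$ and by the numbers $\alpha$ and $\beta$ of times that it meets the two meridians. Lash \cite{L} then gave a rule for computing the pair $M(\gamma)$ of intersection numbers with two longitudes, as a sum over the edges of $\gamma$. Hoste and Shanahan \cite[Theorem 2]{HS} proved that for $\alpha>\beta>0$ this sum always has the form
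$$M(\gamma)=(x\alpha+y\beta,\ y\alpha+z\beta),$$
with $x\equiv z \pmod 2$ and with the parity of $x+y$ determined by the ends of the path.

Their proof has three steps. They evaluate $M$ on paths that use only two of the four types of edge. They then evaluate it around each of the five regions in an arbitrary quadrilateral of $D_t$, by a case analysis that is written out for one region and left to the reader for the others. Finally they deform $\gamma$ into a path of the special kind, recording the regions crossed. We know of no other proof of the full statement. For surfaces in a link exterior, the two appearances of $y$ are what one expects from Hatcher's theorem \cite{H} that two essential surfaces carried by one branched surface have boundaries with total intersection number zero. That theorem, however, does not address the congruences or arbitrary paths.

In this paper we show that neither the regions nor the deformation is needed. Each entry in Lash's rule is a constant plus a multiple of the change, along the edge, of one function $\sigma$ on the vertices. Since $\sigma$ vanishes at both ends of the path, these changes add up to zero, and the theorem follows. We start from the same rule as \cite{HS} and use none of the lemmas proved there.

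The sign from which $\sigma$ is made is not new. It is the edge determinant of \cite[Lemma 3]{HS}, whose sums along paths are studied further in \cite{HS2}. Such signs are also familiar from the theory of Dedekind sums; see Kirby and Melvin \cite{KM}. Our contribution is to place the sign on the \emph{vertices} of $D_t$. The resulting formula has the same shape as the one reached in the proof in \cite{HS}, with counts of edges of $\gamma$ in place of counts of regions crossed.

Section~\ref{sec:diagrams} describes the diagrams and Section~\ref{sec:lash} states Lash's rule. The theorem is proved at the start of Section~\ref{sec:formula}, and the rest of that section treats its two companions, \cite[Theorems 6 and 7]{HS}. In Section~\ref{sec:example} we apply the formula to the Whitehead link.

\section{Floyd and Hatcher's Diagrams}
\label{sec:diagrams}

All fractions are in lowest terms, and $\infty=\frac10$ counts as a fraction. We call a fraction {\it even} or {\it odd} according to the parity of its denominator. The diagram $D_1$ is the Farey tessellation of $\mathbb H^2$, in which $\frac ac$ is joined to $\frac bd$ when $ad-bc=\pm1$. An edge of $D_1$ either joins an even fraction to an odd one, in which case it has {\it type $A$} and we call it a {\it side}, or joins two odd fractions, in which case it has {\it type $C$}. The sides cut $\mathbb H^2$ into ideal quadrilaterals. Let
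$$G=\left\{g=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in \mathrm{PSL}_2\mathbb Z \ :\ c \mbox{ is even}\right\}.$$
Every side is $\{\frac ac,\frac bd\}$ for exactly one $g\in G$.

To obtain $D_t$ for $1<t<\infty$, erase the edges of type $C$, put a new vertex on each side, and inscribe in each quadrilateral the rectangle spanned by its four new vertices. We write $[u,v]$ for the new vertex on the side with even end $u$ and odd end $v$. The edges of $D_t$ have four types and are oriented. Each edge occurs exactly once in the following list as $g$ runs over $G$:
$$
\renewcommand{\arraystretch}{1.5}
\begin{array}{ll}
A(g):\ \frac ac\longrightarrow\left[\frac ac,\frac bd\right],\qquad\qquad&
C(g):\ \left[\frac ac,\frac{a+b}{c+d}\right]\longrightarrow\left[\frac ac,\frac bd\right],\\
B(g):\ \frac bd\longrightarrow\left[\frac ac,\frac bd\right],&
D(g):\ \left[\frac{a+2b}{c+2d},\frac bd\right]\longrightarrow\left[\frac ac,\frac bd\right].
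\end{array}
$$
These are the edges $g(A_0)$, $g(B_0)$, $g(C_0)$ and $g(D_0)$ of \cite{HS} and \cite[Section 2]{GHS}. The faces of $D_t$ are triangles with edges of types $A,C,A$, triangles with edges of types $B,D,B$, and rectangles with edges of types $C,D,C,D$.

A {\it path} is a finite edge path. It may cross an edge in either direction and more than once, and its edges are always counted with multiplicity. It is {\it minimal} if no two consecutive edges belong to a common face. Floyd and Hatcher build the surfaces in the exterior of the 2-bridge link ${\cal L}_{p/q}$ from the minimal paths joining $\frac10$ to $\frac pq$, where $t=\alpha/\beta$.

\section{Lash's Rule}
\label{sec:lash}

Suppose that $\alpha>\beta>0$. For $g\in G$ put $r=-d/c$, with $r=\infty$ when $c=0$. Since $c$ is even and $d$ is odd, $r$ is neither $0$ nor $1$. An edge of $D_t$ crossed in the forward direction contributes the pair shown in Table~\ref{table:lash}, and an edge crossed backward contributes the negative of that pair. For any path $\gamma$, the pair $M(\gamma)=(M_1,M_2)$ is the sum of the contributions of its edges.

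\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\caption{Lash's rule, as in \cite[Table 1]{HS}; see also \cite[Table 2.1]{GHS}. Inequalities refer to finite values of $r$.}
\label{table:lash}
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
edge & contribution & condition\\
\hline\hline
$A(g)$ & $(\beta,\beta)$ & $r<0$\\
       & $(-\beta,-\beta)$ & $r>0$\\
       & $(0,0)$ & $r=\infty$\\
\hline
$B(g)$ & $(\beta-\alpha,0)$ & $r<0$\\
       & $(\alpha-\beta,0)$ & $r>0$\\
       & $(0,0)$ & $r=\infty$\\
\hline
$C(g)$ & $(-2\beta,0)$ & $0<r<1$\\
       & $(0,2\beta)$ & otherwise\\
\hline
$D(g)$ & $(\beta-\alpha,\alpha-\beta)$ & $r<1/2$\\
       & $(0,\alpha-\beta)$ & $r=1/2$ or $\infty$\\
       & $(\alpha-\beta,\alpha-\beta)$ & $r>1/2$\\
\hline
\end{tabular}
\end{center}
\end{table}

This sum is the subject of the theorem, and we take it as the definition of $M$. Its geometric meaning, which the proofs do not use, is that the surfaces belonging to a minimal path from $\frac10$ to $\frac pq$ have boundary slopes $M_1/\alpha$ and $M_2/\beta$ with respect to certain longitudes $\lambda_1$ and $\lambda_2$. These need not be the preferred longitudes.

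When $\alpha=\beta$ the paths lie in $D_1$, and the rule is as follows \cite[Table 1]{HS}. Orient an edge from $\frac ac$ to $\frac bd$, where $ad-bc=1$, so that $c$ is even if the edge has type $A$ and $b$ is even if it has type $C$. Again let $r=-d/c$. An edge of type $A$ contributes as in Table~\ref{table:lash}. For each crossing of an edge of type $C$ one chooses an integer $n$ with $0\le n\le\beta$, and the contribution is
\begin{equation}
\label{eq:lash1}
(2\beta-2n,\ 2n)\ \mbox{ if } r<0,\qquad (-2n,\ 2n-2\beta)\ \mbox{ if } r>0.
\end{equation}
As before, reversing the direction changes the sign.

\section{A Direct Formula}
\label{sec:formula}

For fractions $u$ and $v$, let $\delta(u,v)=\sgn(u-v)$ if both are finite, and $\delta(u,v)=0$ otherwise. Define $\sigma$ on the vertices of $D_t$ by
$$\sigma([u,v])=\delta(u,v),\qquad \sigma(w)=0\ \mbox{ for every fraction } w.$$
For an edge crossed from $P$ to $P'$, put $\Delta=\sigma(P')-\sigma(P)$. To a path $\gamma$ in $D_t$ we attach three integers:
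\begin{itemize}
\item $k$ is the sum of $\Delta$ over its edges of types $A$ and $C$;
\item $n_C$ is the number of its edges of type $C$, counted $+1$ if crossed forward and $-1$ if crossed backward;
\item $n_D$ is the same signed count for type $D$.
\end{itemize}
The following theorem is \cite[Theorem 2]{HS} with the coefficients made explicit.

\begin{theorem}
\label{thm:main}
Let $1<t<\infty$ and let $\gamma$ be a path in $D_t$, minimal or not, whose two ends are vertices of $D_1$. Then $M(\gamma)=(x\alpha+y\beta,\ y\alpha+z\beta)$, where
$$x=k-n_D,\qquad y=n_D,\qquad z=k-n_D+2n_C.$$
In particular $x\equiv z\pmod 2$. If $\gamma$ runs from $\frac10$ to a finite fraction $\frac pq$, then $x+y\equiv 1+q\pmod 2$.
\end{theorem}

The proof rests on rewriting Table~\ref{table:lash} without its cases.

\begin{lemma}
\label{lem:edge}
An edge of $D_t$ crossed forward contributes
$$
\begin{array}{ll}
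A:\ \ \Delta\cdot(\beta,\beta),\qquad\qquad & C:\ \ \Delta\cdot(\beta,\beta)+(0,2\beta),\\[2pt]
B:\ \ \Delta\cdot(\beta-\alpha,0), & D:\ \ \Delta\cdot(\beta-\alpha,0)+(\beta-\alpha,\alpha-\beta),
\end{array}
$$
according to its type. On an edge of type $C$ the integer $\Delta$ is even.
\end{lemma}

\noindent{\bf Proof:} If $ad-bc=1$ and $cd\ne0$, then $\frac ac-\frac bd=\frac1{cd}$. Hence $\sigma([\frac ac,\frac bd])=\sgn(cd)$ for every $g\in G$, including those with $c=0$. This is the value of $\sigma$ at the terminal vertex of all four edges. For the same reason, its values at the initial vertices of $C(g)$ and $D(g)$ are $\sgn(c(c+d))$ and $\sgn(d(c+2d))$. These three signs are $0,0,1$ if $c=0$. Otherwise, on dividing by $c^2$, they are the signs of $-r$, $1-r$ and $r(2r-1)$. Therefore
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{ll}
\mbox{on $A(g)$ and $B(g)$,} & \Delta=1,\,-1,\,0 \ \mbox{ for }\ r<0,\ \ r>0,\ \ r=\infty;\\
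\mbox{on $C(g)$,} & \Delta=-2 \ \mbox{ for }\ 0<r<1,\ \mbox{ and }\Delta=0 \mbox{ otherwise};\\
\mbox{on $D(g)$,} & \Delta=0,\,-1,\,-2\ \mbox{ for }\ r<\frac12,\ \ r\in\{\frac12,\infty\},\ \ r>\frac12.
\end{array}
$$
Substituting these values in the four expressions gives Table~\ref{table:lash}, line for line.
\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:main}:} Since $\sigma$ vanishes at both ends of $\gamma$, the sum of $\Delta$ over all its edges is zero. The sum over the edges of types $B$ and $D$ is therefore $-k$. Reversing an edge negates both $\Delta$ and the contribution, so Lemma~\ref{lem:edge} gives
\begin{align*}
M(\gamma)&=k(\beta,\beta)-k(\beta-\alpha,0)+n_C(0,2\beta)+n_D(\beta-\alpha,\alpha-\beta)\\
&=\bigl((k-n_D)\alpha+n_D\beta,\ \ n_D\alpha+(k-n_D+2n_C)\beta\bigr).
\end{align*}

It remains to find the parity of $x+y=k$. On edges of type $C$, $\Delta$ is even. On an edge of type $A$ it is $\pm1$ if the even end is finite, and $0$ if that end is $\infty$. So $k$ has the parity of the number of edges of $\gamma$ that meet a finite even fraction, all such edges being of type $A$. Each passage of $\gamma$ through a finite even fraction accounts for two of these edges, and each end of $\gamma$ at one accounts for one. For a path from $\frac10$ to a finite $\frac pq$, the number is therefore odd exactly when $q$ is even.
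\hfill$\Box$

\medskip
This completes the proof of the main theorem. We turn next to $\alpha=\beta$, where a similar rewriting of the rule gives \cite[Theorem 6]{HS}. For a path $\gamma$ in $D_1$ with consecutive vertices $w_0,\dots,w_\ell$, let $m(\gamma)=\sum_i\delta(w_{i-1},w_i)$. The identification of $x$ with $m(\gamma)$ below was noted in \cite{HS2}.

\begin{theorem}
\label{thm:equal}
Let $\gamma$ be a path in $D_1$ with $y$ edges of type $C$, and let $x=m(\gamma)$. Then $M(\gamma)=((x+ys)\beta,\ (x-ys)\beta)$ for a rational number $s\in[-1,1]$. If $\gamma$ runs from $\frac10$ to a finite fraction $\frac pq$, then $x+y\equiv1+q\pmod 2$.
\end{theorem}

\noindent{\bf Proof:} Both cases of (\ref{eq:lash1}) equal $\sgn(cd)(\beta,\beta)+(\beta-2n)(1,-1)$. Thus every edge crossed from $w$ to $w'$ contributes $\delta(w,w')(\beta,\beta)$, and the $i$th edge of type $C$ contributes a further $s_i(\beta,-\beta)$, where $s_i=\pm(1-2n_i/\beta)\in[-1,1]$. Take $s$ to be the average of the $s_i$, or $0$ if $y=0$.

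Since $\delta=\pm1$ on every edge that misses $\infty$, and all edges of type $C$ miss $\infty$, the integer $x+y$ has the parity of the number of edges of $\gamma$ that meet a finite even fraction. This parity is found exactly as in the previous proof.
\hfill$\Box$

\medskip
Finally, the formulas make it easy to steer a minimal path to any permitted value. This is \cite[Theorem 7]{HS}, which is proved there by joining six pictured blocks.

\begin{theorem}
\label{thm:realize}
Every triple of integers $(x,y,z)$ with $x\equiv z\pmod 2$ arises in Theorem~\ref{thm:main} from a minimal path joining $\frac10$ to a finite fraction. So does every triple $(x,y,s)$ in Theorem~\ref{thm:equal} with $x,y\in\mathbb Z$, $y\ge0$ and $s\in\mathbb Q\cap[-1,1]$, for suitable $\beta$ and $n_i$.
\end{theorem}

\noindent{\bf Proof:} In either diagram, infinitely many edges meet each fraction $w$, and a minimal path arriving at $w$ can be continued minimally along all but three of them. If $w=\frac pq$ is finite and $\frac{p'}{q'}$ is one of its neighbors in $D_1$, then its neighbors are the fractions $\frac{p'+jp}{q'+jq}$, $j\in\mathbb Z$. They approach $w$ from both directions. They are all odd if $w$ is even, and they alternate in parity if $w$ is odd. Hence the path can be continued minimally along a side to a finite fraction $w'$, with $\delta(w,w')$ equal to whichever of $\pm1$ we like.

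In $D_t$ we use three kinds of segment. Each is minimal, since no face has edges of both types $A$ and $B$, both $A$ and $D$, or both $B$ and $C$.
\begin{enumerate}
\item A side, from $w$ to $w'$. It adds $\delta(w,w')$ to $k$ and leaves $n_C$ and $n_D$ unchanged.
\item Three edges of types $A,D,A$, joining two even fractions. At each new vertex one edge of type $D$ points in and one points out. So, whatever the first edge, we can change $n_D$ by either of $\pm1$, leaving $n_C$ unchanged.
\item Three edges of types $B,C,B$, joining two odd fractions. In the same way we can change $n_C$ by either of $\pm1$, leaving $n_D$ unchanged.
\end{enumerate}
Starting at $\frac10$, use segments of the second kind until $n_D=y$. Follow one side to an odd fraction, and use segments of the third kind until $n_C=(z-x)/2$. Then follow sides between finite fractions until $k=x+y$.

In $D_1$, go from $\frac10$ to $\frac01$, follow $y$ edges of type $C$, and then follow sides between finite fractions until $m(\gamma)=x$, keeping the path minimal throughout. Choose $\beta$ so that $(1\pm s)\beta/2$ are integers, and take each $n_i$ to be the one of these that makes $s_i=s$.
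\hfill$\Box$

\section{An Example}
\label{sec:example}

No matrices are needed to apply Theorem~\ref{thm:main}. The integer $k$ is found by comparing fractions. The direction of an edge is found in the same way, because $G$ preserves the cyclic order of $\mathbb Q\cup\{\infty\}$. An edge from $[u,v]$ to $[u,v']$ is crossed forward when $u,v',v$ are in increasing cyclic order, and an edge from $[u,v]$ to $[u',v]$ is crossed forward when $v,u,u'$ are.

For the Whitehead link ${\cal L}_{3/8}$ there are five minimal paths in $D_t$ from $\frac10$ to $\frac38$ \cite[Section 5]{HS}. Table~\ref{table:whitehead} lists their intermediate vertices and the results. Along the last path, for instance, $\Delta$ is $0$ and $-1$ on the two edges of type $A$, and $-2$ on the single edge of type $C$, which is crossed forward. Thus $(k,n_C,n_D)=(-3,1,0)$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.5}
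\caption{The minimal paths from $\frac10$ to $\frac38$.}
\label{table:whitehead}
\begin{center}
\small
$\begin{array}{|l|c|c|}
\hline
\mbox{intermediate vertices} & (k,n_C,n_D) & M(\gamma)\\
\hline\hline
{[\infty,1]},\ [\frac12,1],\ \frac12,\ [\frac12,\frac25],\ [\frac38,\frac25] & (3,0,2) & (\alpha+2\beta,\ 2\alpha+\beta)\\
{[\infty,1]},\ [\frac12,1],\ \frac12,\ [\frac12,\frac13],\ [\frac38,\frac13] & (1,0,0) & (\alpha,\ \beta)\\
{[\infty,0]},\ [\frac12,0],\ \frac12,\ [\frac12,\frac25],\ [\frac38,\frac25] & (1,0,0) & (\alpha,\ \beta)\\
{[\infty,0]},\ [\frac12,0],\ [\frac12,\frac13],\ [\frac38,\frac13] & (-1,-1,-2) & (\alpha-2\beta,\ -2\alpha-\beta)\\
{[\infty,0]},\ 0,\ [\frac14,0],\ [\frac14,\frac13],\ \frac13,\ [\frac38,\frac13] & (-3,1,0) & (-3\alpha,\ -\beta)\\
\hline
\end{array}$
\end{center}
\end{table}

For this link, passing to the preferred longitudes lowers each slope by $1$ \cite[Section 5]{HS}. The slope pairs become
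$$(2t^{-1},2t),\qquad (0,0),\qquad (-2t^{-1},-2-2t),\qquad (-4,-2).$$
The path $\frac10,\frac01,\frac13,\frac38$ in $D_1$ has $x=-2$ and $y=1$, and so gives the further family $(-3+s,-3-s)$. These agree with the entry for $3/8$ in the tables of \cite{HS}.

\end{document}
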